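\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\1{{\bf 1}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\wh{\widehat}
\def\ol{\overline}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Resurrected stable processes via Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Song and Vondra\v{c}ek computed the mean of the L\'evy process underlying
a stable process resurrected in $(0,\infty)$, and so decided when the latter
reaches $0$. In this paper we give a short proof of their theorem. The stable
L\'evy density is the imaginary part of a complex power, and one application of
Cauchy's theorem yields the mean for all admissible parameters. No closed form
of a characteristic exponent or of an exit distribution is needed. We also
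prove their theorems on recurrent extensions and on the resurrection kernel,
correcting one assertion in each.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

A positive self-similar Markov process (pssMp) of index $\alpha$ is a standard
Markov process $X$ on $[0,\infty)$ such that, for $c,x>0$, the rescaling
$(cX_{c^{-\alpha}t})_{t\ge0}$ turns the process started at $x$ into the process
started at $cx$. By a theorem of Lamperti \cite{Lam72}, until it hits $0$ such
a process is the time-changed exponential of a possibly killed L\'evy process.

The pssMps considered here are built from a strictly $\alpha$-stable process
$\eta$, $0<\alpha<2$, with positivity parameter $\rho=1-\wh\rho$. We assume
that $\alpha\rho,\alpha\wh\rho\in(0,1)$, and that $\rho=1/2$ if $\alpha=1$.
The L\'evy density of $\eta$ is $\nu(y)=c_\pm|y|^{-1-\alpha}$ for $\pm y>0$,
normalized by
\begin{equation}\label{e:c}
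c_+=\frac{\Gamma(1+\alpha)}{\pi}\sin(\pi\alpha\rho),\qquad
c_-=\frac{\Gamma(1+\alpha)}{\pi}\sin(\pi\alpha\wh\rho).
\end{equation}
Let $V$ be a random variable with an arbitrary law $\phi$ on $[0,\infty)$.
Whenever the process jumps from $(0,\infty)$ to a point $z<0$, restart it at
$|z|$ times an independent copy of $V$, and let $0$ be a trap. The result is
the \emph{resurrected process} $\ol X$ of Kim, Song and Vondra\v{c}ek
\cite{KSV}. We write $\ol\xi$ for its L\'evy process, whose construction is
recalled in Section \ref{s:prelim}, and put $\mathfrak p:=\phi((0,\infty))$.

Our main purpose is a simple proof of the following result, which is
\cite[Theorem 1.1]{KSV}.

\begin{thm}\label{t:mean}
Let $\mathfrak p=1$. Then $\ol\xi_1$ is integrable if and only if
$\int_{(0,\infty)}|\log y|\,\phi(dy)<\infty$, and in that case
\begin{equation}\label{e:mean}
\E\ol\xi_1=\Gamma(\alpha)\frac{\sin(\pi\alpha\wh\rho)}{\pi}
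\left(\pi\cot(\pi\alpha\wh\rho)+\int_{(0,\infty)}(\log y)\,\phi(dy)\right).
\end{equation}
\end{thm}

In the integrable case, $\ol X$ reaches $0$ in finite time exactly when
\eqref{e:mean} is negative. Our method also shows when the process can be
continued after that time. For $s>0$ let $M(s):=\E V^s$, and put
$\kappa_0:=\sup\{s>0:M(s)<\infty\}$, where $\sup\emptyset:=0$.

\begin{thm}\label{t:ext}
Assume that the absorption time of $\ol X$ is finite.

\noindent
(1) A positive self-similar recurrent extension of $\ol X$ exists if and only
if $\kappa_0>0$. In that case there is $\kappa^*\in(0,\alpha)$ such that every
$\beta\in(0,\kappa^*)$ gives an extension leaving $0$ by a jump, with
jumping-in measure $c\beta x^{-1-\beta}dx$.

\noindent
(2) Let $\kappa_0>0$ and $\kappa:=\kappa_0\wedge\alpha\wh\rho$. An extension
leaving $0$ continuously exists if and only if
\begin{equation}\label{e:cramer}
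M(\kappa)\sin(\pi\alpha\wh\rho)\ge\sin(\pi(\alpha\wh\rho-\kappa)).
\end{equation}
In particular, it exists if $\kappa_0\ge\alpha\wh\rho$ or $M(\kappa_0)=\infty$.
\end{thm}

This is \cite[Theorem 1.2]{KSV}, except that the continuous extension is
asserted there whenever $\kappa_0>0$. Example \ref{ex:cramer} shows that
\eqref{e:cramer} cannot be omitted.

The proof of Theorem \ref{t:mean} in \cite{KSV} starts from the characteristic
exponent of the L\'evy process underlying the killed stable process, written as
a ratio of four gamma functions. That formula is a theorem in its own right,
see \cite[Theorem 1]{KP13}. The Fourier transform of the added jumps is then
evaluated by a beta integral, the two expressions are combined, and the result
is differentiated at $0$. Caballero, Chaumont and Rivero
\cite[Section 6]{CCR24} use the same exponent for the censored stable process.
For symmetric $\eta$ and one particular return law, Bogdan, Fafu{\l}a and
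Sztonyk \cite[Section 3]{BFS24} study the lifetime of a closely related process
through its return positions, starting from the Poisson kernel of the
half-line.

We use neither the gamma function formula nor the Poisson kernel. Our only
input about the killed process is its L\'evy triplet. Since $\nu$ is the
imaginary part of a function holomorphic in the upper half-plane, Cauchy's
theorem converts the contribution of the jumps that stay in $(0,\infty)$ into
an integral over the jumps that leave it. On the negative half-line,
$\log z=\log|z|+i\pi$. The term $\log|z|$ cancels against the resurrection, and
the constant $i\pi$ produces the cotangent in \eqref{e:mean}. The only
integrals that we evaluate are those of powers. The whole argument consists of
Lemma \ref{l:cauchy} and the few lines of Subsection \ref{ss:mean}.

Writing one-sided powers through the boundary values $(y\pm i0)^{-1-\alpha}$ is
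a classical device, see \cite[Chapter I]{GS64}. The decomposition of an added
jump into two independent parts, which we read off from the definition, appears
in \cite[Corollary 3.3]{KSV} and, for the path-censored process, in
\cite{KPW14}.

For completeness we also treat the remaining main result of \cite{KSV}. It
concerns the intensity $q(x,y)$ of resurrection jumps from $x$ to $y$. For a
positive function $g$, consider the weak scaling inequalities
$$
g(R)/g(r)\gtrsim (R/r)^{\beta}\qquad\text{and}\qquad
g(R)/g(r)\lesssim (R/r)^{\beta}.
$$
They are denoted by $L_1(\beta)$ and $U_1(\beta)$, respectively, when required
for $0<r\le R<1$, and by $L^1(\beta)$ and $U^1(\beta)$ when required for
$1\le r\le R$.

\begin{thm}\label{t:q}
Assume that on $(0,\infty)$ the measure $\phi$ has a strictly positive density,
also written $\phi$.

\noindent
(1) For $x\le y\le5x$ we have
$q(x,y)\asymp q(y,x)\asymp x^{-1-\alpha}\asymp y^{-1-\alpha}$.

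\noindent
(2) If $\phi$ satisfies $L_1(\beta_1)$ with $\beta_1>-1-\alpha$, then for
$y\ge5x$ and $r=x/(y-x)$,
$$
q(y,x)\asymp y^{-1-\alpha}\int_r^1\phi(t)\frac{dt}t .
$$
If $U_1(\beta_2)$ holds as well, with $\beta_2<0$, then
$q(y,x)\asymp y^{-1-\alpha}\phi(r)\asymp y^{-1-\alpha}\phi(x/y)$.

\noindent
(3) If $\phi$ satisfies $U^1(\gamma_2)$ with $\gamma_2<0$, then for $y\ge5x$
and $r=(y-x)/x$,
$$
q(x,y)\asymp y^{-1-\alpha}\int_0^r t^\alpha\phi(t)\,dt
\asymp y^{-1-\alpha}\int_1^r t^\alpha\phi(t)\,dt .
$$
If $L^1(\gamma_1)$ holds as well, with $\gamma_1>-1-\alpha$, then
$q(x,y)\asymp x^{-1-\alpha}\phi(r)\asymp x^{-1-\alpha}\phi(y/x)$.
\end{thm}

In (2) and (3) one may of course replace $y^{-1-\alpha}$ by
$(y-x)^{-1-\alpha}$. This is \cite[Theorem 1.4]{KSV}, where the last condition
is printed as $\gamma_1<-1-\alpha$. Example \ref{ex:sign} shows that the
printed inequality has to be reversed.

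\medskip
{\bf Organization of the paper}: Section \ref{s:prelim} recalls the definition
of $\ol\xi$. Theorems \ref{t:mean} and \ref{t:ext} are proved in Section
\ref{s:res}, and Theorem \ref{t:q} in Section \ref{s:q}.

\medskip
{\bf Notation}: Throughout,
$$
\omega:=\pi\alpha\wh\rho\in(0,\pi),\qquad
\lambda:=\frac{c_-}{\alpha}=\frac{\Gamma(\alpha)}{\pi}\sin\omega .
$$
Logarithms and powers in the closed upper half-plane are taken with argument in
$[0,\pi]$. L\'evy processes start at $0$ and are sent to $-\infty$ when killed.
The relation $f\lesssim g$ means $f\le Cg$, with $C$ depending only on
$\alpha$, $\rho$, $\phi$ and the scaling conditions in force, and $f\asymp g$
means $f\lesssim g\lesssim f$.

\section{Preliminaries}\label{s:prelim}

\subsection{The killed stable process}\label{ss:killed}
Put $a:=(c_+-c_-)/(1-\alpha)$ if $\alpha\ne1$, and $a:=0$ if $\alpha=1$. For a
function $f$ on $(0,\infty)$ with $f(1)=0$, let
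\begin{equation}\label{e:Lambda}
\Lambda f:=af'(1)+\int_0^\infty
\big(f(z)-f'(1)(z-1)\1_{(|z-1|<1)}\big)\,\nu(z-1)\,dz .
\end{equation}
This is the generator of $\eta$, applied to $f\1_{(0,\infty)}$ and evaluated at
the point $1$, where Lamperti's clock has unit speed. Accordingly, the L\'evy
process underlying $\eta$ killed on leaving $(0,\infty)$ is obtained by killing,
at rate $\lambda$, the L\'evy process $\xi$ given by
\begin{equation}\label{e:LK}
\E e^{i\theta\xi_1}=\exp\Lambda(z^{i\theta}-1),\qquad\theta\in\mathbb R,
\end{equation}
see \cite[Section 3.1, Corollary 1]{CC06}. This is a L\'evy--Khintchine formula
whose L\'evy measure is the image of $\nu(z-1)\,dz$ under the logarithm. The
functions $|\log z|$ and $z^s$, $0<s<\alpha$, are integrable against
$\nu(z-1)\,dz$ away from $z=1$. By the standard moment criteria
\cite[Theorems 25.3 and 25.17]{Sat99}, $\xi_1$ is therefore integrable, and in
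\eqref{e:LK} we may differentiate at $0$ or put $\theta=-is$:
\begin{equation}\label{e:moments}
\E\xi_1=\Lambda(\log z),\qquad \log\E e^{s\xi_1}=\Lambda(z^s-1).
\end{equation}

\subsection{The resurrection jumps}\label{ss:jumps}
Let $U$ be independent of $V$, with density $\alpha(1+u)^{-1-\alpha}$ on
$(0,\infty)$. The rate at which the process at $x>0$ leaves $(0,\infty)$ and is
returned to a Borel set $A\subset[0,\infty)$ is
\begin{equation}\label{e:rate}
\int_{-\infty}^0\nu(z-x)\,\P(|z|V\in A)\,dz=\lambda x^{-\alpha}\,\P(xUV\in A),
\end{equation}
by the substitution $z=-xu$. The \emph{resurrection kernel} $q(x,\cdot)$ is the
restriction of this measure to $(0,\infty)$. By definition
\cite[Subsection 3.2]{KSV}, $\ol\xi$ is the sum of $\xi$, killed at rate
$(1-\mathfrak p)\lambda$, and an independent compound Poisson process with
L\'evy measure $A\mapsto q(1,e^A)$. In view of \eqref{e:rate}, this says that
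\begin{equation}\label{e:sum}
\ol\xi=\xi+\chi,
\end{equation}
where $\chi$ is a compound Poisson process independent of $\xi$, with rate
$\lambda$ and jumps distributed as $\log U+\log V$. A jump of size
$\log0=-\infty$ means killing.

\section{The resurrected process}\label{s:res}

\subsection{An application of Cauchy's theorem}

\begin{lemma}\label{l:cauchy}
Let $f(z)=\log z$, or $f(z)=z^s-1$ with $0<s<\alpha$. Then
$$
\Lambda f=\frac{\Gamma(\alpha)}{\pi}\,\E\im\big(e^{-i\omega}f(-U)\big).
$$
\end{lemma}

\noindent{\bf Proof.}
For $\im z\ge0$, $z\ne1$, define
$$
H(z):=\frac{\Gamma(1+\alpha)}{\pi}\,e^{i\pi\alpha\rho}(z-1)^{-1-\alpha}.
$$
For real $z<1$ this equals
$-\pi^{-1}\Gamma(1+\alpha)e^{-i\omega}(1-z)^{-1-\alpha}$. Thus \eqref{e:c} says
precisely that
\begin{equation}\label{e:ImH}
\im H(z)=\nu(z-1),\qquad z\in\mathbb R\setminus\{1\}.
\end{equation}

For $0<\epsilon<1$, let $C_\epsilon$ be the upper half-circle from $1-\epsilon$
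to $1+\epsilon$. The function $fH$ is holomorphic in the upper half-plane and
continuous up to $\mathbb R\setminus\{0,1\}$. It grows at most logarithmically
at $0$, and is $O(|z|^{-1-\delta})$ at infinity for some $\delta>0$. By
Cauchy's theorem, its integral along the real line, indented by $C_\epsilon$,
vanishes. Since $f$ is real on $(0,\infty)$, taking imaginary parts gives
\begin{equation}\label{e:cauchy}
\int_{z>0,\,|z-1|>\epsilon}f(z)\nu(z-1)\,dz+\im\int_{C_\epsilon}fH\,dz
=-\im\int_{-\infty}^0fH\,dz .
\end{equation}
The right-hand side is the expression in the statement, by the formula for $H$
on $(-\infty,1)$. It remains to see that the left-hand side tends to
$\Lambda f$ as $\epsilon\to0$.

We have
$$
\im\int_{C_\epsilon}(z-1)H(z)\,dz=a\epsilon^{1-\alpha}
=a-\int_{\epsilon<|z-1|<1}(z-1)\nu(z-1)\,dz .
$$
Indeed, for $\alpha\ne1$ the first equality follows from \eqref{e:ImH} and the
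primitive $(z-1)^2H(z)/(1-\alpha)$, and the second by integrating a power. For
$\alpha=1$ all three expressions vanish, because the contour integral equals
$(i/\pi)(-i\pi)=1$ and $\nu$ is even. As $f(z)=f'(1)(z-1)+O(\epsilon^2)$ on
$C_\epsilon$, the left-hand side of \eqref{e:cauchy} is therefore
\eqref{e:Lambda} with the interval $|z-1|\le\epsilon$ removed from the
integral, up to an error $O(\epsilon^{2-\alpha})$. Let $\epsilon\to0$.
\qed

\subsection{The mean of $\ol\xi_1$}\label{ss:mean}
\mbox{}

\smallskip
\noindent{\bf Proof of Theorem \ref{t:mean}:}
A compound Poisson variable is integrable if and only if its jumps are. Since
$\xi_1$ and $\log U$ are integrable, \eqref{e:sum} shows that $\ol\xi_1$ is
integrable if and only if $\log V$ is. In that case
$\E\chi_1=\lambda\,\E\log U+\lambda\,\E\log V$, while \eqref{e:moments} and
Lemma \ref{l:cauchy} give
$$
\E\xi_1=\frac{\Gamma(\alpha)}{\pi}\,\E\im\big(e^{-i\omega}(\log U+i\pi)\big)
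=\Gamma(\alpha)\cos\omega-\lambda\,\E\log U .
$$
Adding, we get $\E\ol\xi_1=\Gamma(\alpha)\cos\omega+\lambda\,\E\log V$, which
is \eqref{e:mean}.
\qed

\subsection{Recurrent extensions}\label{ss:ext}
For $0<s<\alpha$ put $\varphi(s):=\log\E e^{s\ol\xi_1}\in(-\infty,\infty]$. As
in \cite{KSV}, we reduce Theorem \ref{t:ext} to the sign of this convex
function by means of two facts valid for every pssMp of index $\alpha$.

\begin{itemize}
\item[(a)] If $\E\ol\xi_1^{\,+}<\infty$, then the absorption time of $\ol X$ is
finite if and only if $\E\ol\xi_1\in[-\infty,0)$. See
\cite[Theorems 7.2 and 13.1]{Kyp14}.
\item[(b)] Let the absorption time be finite. A self-similar recurrent
extension leaves $0$ either continuously, or by a jump with jumping-in measure
$c\beta x^{-1-\beta}dx$ for some $\beta\in(0,\alpha)$. The first kind exists if
and only if $\varphi$ has a zero in $(0,\alpha)$, and the second if and only if
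$\varphi(\beta)<0$. See \cite[Lemma 1, Theorems 1 and 2]{Riv07}, and also
\cite{Fit06}.
\end{itemize}

\noindent{\bf Proof of Theorem \ref{t:ext}:}
By \eqref{e:moments}, \eqref{e:sum} and Lemma \ref{l:cauchy},
\begin{align}
\varphi(s)&=\Lambda(z^s-1)+\lambda\big(M(s)\,\E U^s-1\big)\nonumber\\
&=\frac{\Gamma(\alpha)}{\pi}\,(\E U^s)\,
\big(M(s)\sin\omega-\sin(\omega-\pi s)\big),\label{e:varphi}
\end{align}
where $0<\E U^s<\infty$.

(1) If $\kappa_0=0$, then $\varphi\equiv\infty$ and (b) excludes every
extension. Let $\kappa_0>0$. Then $\varphi$ is finite on $(0,\kappa)$, where
$\kappa=\kappa_0\wedge\alpha\wh\rho<\alpha$, so $\E\ol\xi_1^{\,+}<\infty$. By
monotone convergence and (a),
$$
\frac{e^{\varphi(s)}-1}{s}=\E\,\frac{e^{s\ol\xi_1}-1}{s}
\ \downarrow\ \E\ol\xi_1\in[-\infty,0)\qquad\text{as }s\downarrow0 .
$$
Hence $\varphi<0$ on some interval $(0,\kappa^*)\subset(0,\kappa)$, and (b)
applies.

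(2) By \eqref{e:varphi}, condition \eqref{e:cramer} means that
$\varphi(\kappa)\ge0$. The function $M$, and with it $\varphi$, is continuous
from $(0,\kappa]$ to $(-\infty,\infty]$, by monotone and dominated convergence.
So if $\varphi(\kappa)\ge0$, there is a zero in $(0,\kappa]$. If
$\varphi(\kappa)<0$, then $\kappa=\kappa_0$, because
$\varphi(\alpha\wh\rho)\ge0$ by \eqref{e:varphi}. In this case $\varphi<0$ on
$(0,\kappa]$ by convexity and $\varphi=\infty$ on $(\kappa,\alpha)$, so there
is no zero. Now apply (b).
\qed

\begin{example}\label{ex:cramer}
Fix $k\in(0,\alpha\wh\rho)$. Let $V=\delta W$, where $\delta>0$ and $W$ has
density proportional to $t^{-1-k}(\log t)^{-2}\1_{(t>e)}$. Then $\kappa_0=k$
and $M(k)=\delta^k\E W^k<\infty$. For small $\delta$, the mean \eqref{e:mean}
is negative and \eqref{e:cramer} fails. Thus $\ol X$ is absorbed in finite time
and $\kappa_0>0$, but no self-similar recurrent extension leaves $0$
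continuously. Here $\varphi$ jumps from a negative value to $+\infty$, so the
intermediate value argument in \cite{KSV} does not apply.
\end{example}

\section{Two-sided estimates of the resurrection kernel}\label{s:q}

The argument in this section is a condensed form of the one in
\cite[Section 5]{KSV}. Conditioning on $V$ in \eqref{e:rate} shows that
$q(x,\cdot)$ has the density
$$
q(x,y)=c_-\int_0^\infty\frac{t^\alpha\phi(t)}{(xt+y)^{1+\alpha}}\,dt .
$$
If $r\asymp y/x$, then $xt+y\asymp x(t\vee r)$, and so
\begin{equation}\label{e:split}
q(x,y)\asymp x^{-1-\alpha}\big(I(r)+J(r)\big),
\end{equation}
where
$$
I(r):=r^{-1-\alpha}\int_0^rt^\alpha\phi(t)\,dt,\qquad
J(r):=\int_r^\infty\phi(t)\frac{dt}t .
$$

\noindent{\bf Proof of Theorem \ref{t:q}:}
(1) Take $r=1$ in \eqref{e:split}, and note that $0<I(1)+J(1)\le1$.

(2) Apply \eqref{e:split} to $q(y,x)$, with $r=x/(y-x)\le1/4$. By
$L_1(\beta_1)$ we have $\phi(t)\lesssim\phi(r)(t/r)^{\beta_1}$ on $(0,r]$ and
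$\phi(t)\gtrsim\phi(r)$ on $[r,2r]$. Since $\beta_1>-1-\alpha$, it follows that
$$
I(r)\lesssim\phi(r)\lesssim\int_r^1\phi(t)\frac{dt}t .
$$
Also $J(1)\le1\lesssim\int_{1/2}^1\phi(t)\,dt/t$. Hence
$I(r)+J(r)\asymp\int_r^1\phi(t)\,dt/t$. Under $U_1(\beta_2)$ with $\beta_2<0$,
this integral is
$\lesssim\phi(r)\int_r^\infty(t/r)^{\beta_2}\,dt/t\lesssim\phi(r)$. The two
scaling conditions together give $\phi(r)\asymp\phi(x/y)$.

(3) Apply \eqref{e:split} with $r=(y-x)/x\ge4$. By $U^1(\gamma_2)$ we have
$\phi(t)\lesssim\phi(r)(t/r)^{\gamma_2}$ on $[r,\infty)$ and
$\phi(t)\gtrsim\phi(r)$ on $[r/2,r]$. Since $\gamma_2<0$, it follows that
$J(r)\lesssim\phi(r)\lesssim I(r)$. Hence $q(x,y)\asymp x^{-1-\alpha}I(r)$,
which is the first comparison. The second follows from
$\int_0^1t^\alpha\phi(t)\,dt\le1\lesssim\int_1^2t^\alpha\phi(t)\,dt$. Under
$L^1(\gamma_1)$ with $\gamma_1>-1-\alpha$,
$$
\int_1^rt^\alpha\phi(t)\,dt\lesssim\phi(r)\int_0^rt^\alpha(t/r)^{\gamma_1}\,dt
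\lesssim r^{1+\alpha}\phi(r),
$$
so $I(r)\asymp\phi(r)$. The two scaling conditions together give
$\phi(r)\asymp\phi(y/x)$.
\qed

\begin{example}\label{ex:sign}
The density $\phi(t)=(1+\alpha)(1+t)^{-2-\alpha}$ satisfies $L^1(-2-\alpha)$
and $U^1(-2-\alpha)$. By the first part of Theorem \ref{t:q}(3),
$q(1,y)\asymp y^{-1-\alpha}$ for $y\ge5$, which is not comparable to $\phi(y)$.
So the last assertion of the theorem is false under the condition
$\gamma_1<-1-\alpha$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BFS24} K. Bogdan, D. Fafu{\l}a and P. Sztonyk. Nonlocal operators with
Neumann conditions. arXiv:2411.08220.

\bibitem{CC06} M. E. Caballero and L. Chaumont. Conditioned stable L\'evy
processes and the Lamperti representation. \emph{J. Appl. Probab.} {\bf 43}
(2006), 967--983.

\bibitem{CCR24} M. E. Caballero, L. Chaumont and V. Rivero. L\'evy processes
resurrected in the positive half-line. \emph{Electron. Commun. Probab.}
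{\bf 29} (2024), article no.~71.

\bibitem{Fit06} P. J. Fitzsimmons. On the existence of recurrent extensions of
self-similar Markov processes. \emph{Electron. Commun. Probab.} {\bf 11}
(2006), 230--241.

\bibitem{GS64} I. M. Gel'fand and G. E. Shilov. \emph{Generalized Functions,
Vol.~1}. Academic Press, 1964.

\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v{c}ek. Positive self-similar
Markov processes obtained by resurrection. arXiv:2206.06189. (Statements and
numbering refer to the arXiv text.)

\bibitem{KP13} A. Kuznetsov and J. C. Pardo. Fluctuations of stable processes
and exponential functionals of hypergeometric L\'evy processes. \emph{Acta
Appl. Math.} {\bf 123} (2013), 113--139.

\bibitem{Kyp14} A. E. Kyprianou. \emph{Fluctuations of L\'evy Processes with
Applications}, 2nd ed. Springer, 2014.

\bibitem{KPW14} A. E. Kyprianou, J. C. Pardo and A. R. Watson. Hitting
distributions of $\alpha$-stable processes via path censoring and
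self-similarity. \emph{Ann. Probab.} {\bf 42} (2014), 398--430.

\bibitem{Lam72} J. Lamperti. Semi-stable Markov processes I. \emph{Z.
Wahrsch. Verw. Gebiete} {\bf 22} (1972), 205--225.

\bibitem{Riv07} V. Rivero. Recurrent extensions of self-similar Markov
processes and Cram\'er's condition II. \emph{Bernoulli} {\bf 13} (2007),
1053--1070.

\bibitem{Sat99} K. Sato. \emph{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge University Press, 1999.

\end{thebibliography}
\end{document}
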